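\documentclass[11pt,a4paper,notitlepage]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\Cov}{\mathrm{Cov}\,}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Minimax Rates for Nonparametric Volatility Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A log price with stationary stochastic volatility is sampled $n$ times, with time step $\Delta=n^{-\delta}$, and the marginal density of the log volatility is to be estimated at a point. Van Es, Spreij and van Zanten obtained a mean squared error of order $(\log n)^{-4}$. We show that under their assumptions the minimax mean squared error has the exact order
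\[
(n\Delta)^{-4/(5+q)}+(\Delta/\log n)^{2/5},
\]
where $q$ is the exponent in their mixing condition.

The optimal estimator deconvolves the logarithms of realized variances over short blocks. Matching upper and lower bounds are proved for every H\"older smoothness and for a scale of continuity conditions on the volatility. Under the original continuity condition, dependence between the volatility and the driving Brownian motion costs at most a logarithmic factor.
\end{abstract}

\section{Introduction}

Consider an asset whose log price $S$ evolves according to
\begin{equation}\label{eq:model}
dS_t=b_t\,dt+\sigma_t\,dW_t,\qquad S_0=0.
\end{equation}
Here $W$ is a standard Brownian motion with respect to a filtration $(\cF_t)$, and the drift $b$ and the volatility $\sigma$ are progressively measurable. We take $\sigma$ positive, strictly stationary and strongly mixing. Except in Theorem~\ref{thm:lev}, it is independent of $W$. Write $V=\sigma^2$. The data are $S_\Delta,\ldots,S_{n\Delta}$, where $\Delta=n^{-\delta}$ for a fixed $\delta\in(0,1)$, so that the horizon $T=n\Delta$ tends to infinity. The quantity of interest is the density $f$ of $\log V_0$ at a fixed point $x$.

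This is the problem of van Es, Spreij and van Zanten (2003), referred to below as ESZ. They treat the logarithm of a single squared normalized increment as a noisy copy of $\log V$ and deconvolve. For twice differentiable $f$ this gives a mean squared error of order $(\log n)^{-4}$. Adaptive and multivariate versions were developed by Comte and Genon-Catalot (2006), van Es and Spreij (2011) and Brenner Miguel (2022). For densities of finite smoothness their rates are again logarithmic. Todorov and Tauchen (2012) invert an empirical Laplace transform instead, which lets them include jumps and leverage. The logarithmic rate has been regarded as optimal, on the strength of the lower bounds of Fan (1991). See Section~3 of ESZ and Section~5 of the survey by van Es, Spreij and van Zanten (2011).

Fan's bounds concern independent signals. In (\ref{eq:model}) neighbouring signals are almost equal, so the noise can be reduced by averaging over blocks. Such averaging is well established in related problems. It is used by Comte, Genon-Catalot and Rozenholc (2010) for the coefficients of a volatility diffusion, by Li, Todorov and Tauchen (2013) for the occupation measure of $V$ and its density, and by Christensen, Thyrsgaard and Veliyev (2019) for the stationary distribution function. To our knowledge, the best possible rate for $f$ has not been determined.

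In this paper we determine it, including its logarithmic factor, without adding to the assumptions of ESZ. The rate is polynomial in $n$ for every $\delta$. The upper bound rests on a convolution identity for block averages that stays exact when the volatility moves inside the block. The main lower bound comes from volatility processes with rare, short excursions that alter $f$ but cannot be detected in the data.

Section~\ref{sec:con} derives the identity and defines the estimator. The theorems are stated and compared with earlier work in Section~\ref{sec:res}. Section~\ref{sec:proof} reduces them to four lemmas, which are proved in Section~\ref{sec:tech}.

\section{Construction of the estimator}\label{sec:con}

Introduce the normalized increments and their driftless versions,
\[
X_i=\frac{S_{i\Delta}-S_{(i-1)\Delta}}{\sqrt\Delta},\qquad
\tilde X_i=\frac1{\sqrt\Delta}\int_{(i-1)\Delta}^{i\Delta}\sigma_t\,dW_t .
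\]
We group them into $N=\lfloor n/m\rfloor$ blocks of $m$ increments, each block having duration $\tau=m\Delta$. Put
\[
R_j=\frac1m\sum_{i=(j-1)m+1}^{jm}X_i^2,\qquad
\tilde R_j=\frac1m\sum_{i=(j-1)m+1}^{jm}\tilde X_i^2 .
\]

Let $\cF_\sigma$ be generated by the whole process $\sigma$, and let $\bar V_i$ be the average of $V$ over $[(i-1)\Delta,i\Delta]$. If $\sigma$ and $W$ are independent, then $\tilde X_i=\bar V_i^{1/2}Z_i$, where the $Z_i$ are i.i.d.\ standard normal and independent of $\cF_\sigma$. For the first block set
\[
Q=\frac1m\sum_{i=1}^mZ_i^2,\qquad D_i=\frac{Z_i^2}{mQ},\qquad U=\sum_{i=1}^mD_i\bar V_i .
\]
The weights $D_i$ sum to one and have mean $1/m$. They are independent of $Q$, because the direction and the length of a standard normal vector are independent. Hence, with $\eps=\log Q$,
\begin{equation}\label{eq:conv}
\log\tilde R_1=\log U+\eps,\qquad \eps\text{ independent of }(U,\cF_\sigma).
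\end{equation}
No approximation is involved. The signal $U$ is a randomly weighted average of $V$ over the block, and the noise has a known law with variance of order $1/m$. We denote the density of $\eps$ by $k_m$. Its characteristic function is
\begin{equation}\label{eq:phi}
\phi_m(t)=a^{-it}\,\frac{\Gamma(a+it)}{\Gamma(a)},\qquad a=m/2 .
\end{equation}

Let $\beta>0$ be the smoothness of $f$. The kernel is chosen as follows.

\medskip\noindent{\bf Condition W.}
We have $w(u)=\frac1{2\pi}\int\phi_w(s)e^{-isu}ds$, where $\phi_w$ is real, even, infinitely differentiable and supported in $[-1,1]$. Moreover $\phi_w(0)=1$ and $\phi_w^{(k)}(0)=0$ for $1\le k<\beta$.
\medskip

For a bandwidth $h>0$ define the real-valued functions
\begin{equation}\label{eq:est}
v(u)=\frac1{2\pi}\int_{-1}^1\frac{\phi_w(s)}{\phi_m(s/h)}\,e^{-isu}\,ds,\qquad
f_{nh}(x)=\frac1{Nh}\sum_{j=1}^Nv\Big(\frac{x-\log R_j}h\Big).
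\end{equation}
Functions that vanish at infinity are given the value zero at $\pm\infty$. For $m=1$, (\ref{eq:est}) is the construction of ESZ. We shall take
\begin{equation}\label{eq:m}
m=\Big\lceil\frac1{h^2\,(1+\gamma\log(1/h))}\Big\rceil
\end{equation}
with a constant $\gamma\ge0$. When $\gamma>0$, the bandwidth is of smaller order than the standard deviation of the noise.

\section{Results}\label{sec:res}

The strong mixing coefficient $\alpha(t)$ of $\sigma$ is the supremum of $|P(A\cap B)-P(A)P(B)|$ over all $s$, all events $A$ determined by $(\sigma_u)_{u\le s}$ and all events $B$ determined by $(\sigma_u)_{u\ge s+t}$. Fix
\[
\beta>0,\qquad 1\le p\le2,\qquad 0<\rho\le1,\qquad 0<q\le1,\qquad M>0,
\]
and let $l$ be the largest integer strictly less than $\beta$.

\medskip\noindent{\bf Condition $f$.}
We have $f\le M$ and $|f^{(l)}(y)-f^{(l)}(z)|\le M|y-z|^{\beta-l}$ for all $y,z$.

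\medskip\noindent{\bf Condition $\sigma$.}
We have $\E|V_t-V_0|^p\le Mt^\rho$ for $0\le t\le1$, and $\int_0^\infty\alpha(t)^q\,dt\le M$.

\medskip\noindent{\bf Condition $b$.}
We have $\E b_t^2\le M$ for all $t$.
\medskip

Let $\cM^*$ be the class of all models (\ref{eq:model}) that satisfy these three conditions. Let $\cM\subset\cM^*$ consist of those in which $\sigma$ is independent of $W$, and let $\cM_0\subset\cM$ consist of those in which also $b=0$. Our estimator is
\[
\hat f_n(x)=\min\{M,\max\{0,f_{nh}(x)\}\},
\]
with $w$ as in Condition W and $m$ as in (\ref{eq:m}). Put $\kappa=\rho/(\beta+1+p+2\rho)$ and
\[
h_1=(n\Delta)^{-1/(2\beta+1+q)},\qquad h_2=\Big(\frac\Delta{\log n}\Big)^{\kappa},\qquad h_3=\Delta^{1/(2\beta+3)} .
\]
Throughout, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $x,\delta,w$ and the parameters of the class. All bounds are asserted for $n$ larger than a constant of the same kind.

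\begin{thm}\label{thm:main}
Let $h=\max\{h_1,h_2,h_3\}$.
\begin{enumerate}
\item[(i)] With $\gamma=\frac1{80}\min\{1,(1/\kappa-2\beta-3)^+\}$ we have
\[
\sup_{\cM}\E\big(\hat f_n(x)-f(x)\big)^2\le Ch^{2\beta}.
\]
\item[(ii)] There is an $M_0=M_0(x,\beta,p,\rho,q)$ such that for $M\ge M_0$
\[
\inf_{\check f_n}\,\sup_{\cM}\E\big(\check f_n-f(x)\big)^2\ge ch^{2\beta},
\]
where the infimum is over all estimators based on $S_\Delta,\ldots,S_{n\Delta}$.
\item[(iii)] Both statements hold for $\cM_0$ in place of $\cM$, with $h=\max\{h_1,h_2\}$ and $\gamma=\frac1{80}$.
\end{enumerate}
\end{thm}

The second theorem allows arbitrary dependence between $\sigma$ and $W$, and so covers the leverage effect.

\begin{thm}\label{thm:lev}
Let $p=1$, $h=\max\{h_1,\Delta^\kappa,h_3\}$ and $\gamma=0$. Then
\[
\sup_{\cM^*}\E\big(\hat f_n(x)-f(x)\big)^2\le Ch^{2\beta}.
\]
For $M\ge M_0$ this is the minimax rate over $\cM^*$ up to a factor of at most $(\log n)^{2\beta\kappa}$.
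\end{thm}

Before turning to the proofs we comment on these statements.

\begin{rem}
Theorem 3.1 of ESZ assumes that $f''$ is bounded and continuous, that $\E|V_t-V_0|=O(t^{1/2})$, that $\int\alpha^q<\infty$ and that $\E b_t^2$ is bounded. Each of their models belongs to $\cM$ with $\beta=2$, $p=1$, $\rho=\frac12$ and some $M$. Their further assumption on the density of $V_0$ near zero is not needed here. Now $\kappa=\frac1{10}$, the term $h_3$ is negligible, and the minimax mean squared error has the exact order
\[
(n\Delta)^{-4/(5+q)}+(\Delta/\log n)^{2/5}.
\]
For $\delta=10/(15+q)$ this is $n^{-4/(15+q)}$, to be compared with $(\log n)^{-4}$. Without independence the same upper bound holds with $\log n$ deleted.
\end{rem}

\begin{rem}
The bias expansion of ESZ persists for polynomially small bandwidths. Consider a model in $\cM_0$ with $\beta=2$ and $f''$ continuous. Take $\gamma=\frac1{80}$ and any $h\le n^{-c}$ with $h/h_2\to\infty$. Then $\tau^\rho=o(h^{3+p})$, so (\ref{eq:par}) below holds, and the proof of Lemma~\ref{lem:ind} gives
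\[
\E f_{nh}(x)-f(x)=\tfrac12h^2f''(x)\int u^2w(u)\,du+o(h^2),\qquad
\Var f_{nh}(x)=O\Big(\frac1{n\Delta h^{1+q}}\Big).
\]
\end{rem}

\begin{rem}
The term $h_1$ is due to the finite horizon. Its lower bound would hold even if $\sigma$ were observed, and it shows that the exponent $1+q$ in the variance bound of ESZ is intrinsic to the mixing condition. The term $h_2$ is due to movements of $V$ that are too brief to be detected. The term $h_3$ is due to drifts that imitate a change of volatility at the sampling times. It is negligible whenever $\rho\le\frac12$.

If $V$ is a stationary diffusion with square integrable coefficients, then the continuity requirement holds with $p=2$ and $\rho=1$. For $\beta=2$ the bound in (i) then becomes $(n\Delta)^{-4/(5+q)}+\Delta^{4/7}$. Our lower bounds use piecewise constant volatilities, and we make no claim of optimality within the smaller class of diffusions. We also leave open the minimax rate for $p>2$ and the logarithmic gap in Theorem~\ref{thm:lev}.
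\end{rem}

\begin{rem}
The closest polynomial bound known to us is that of Li, Todorov and Tauchen (2013, Section 5). They apply an ordinary kernel to block variances. Their target is the occupation density of a semimartingale volatility on a fixed interval, and they allow leverage and jumps. For continuous prices and smoothness $\beta\le1$ they obtain the error $O_P(\Delta^{\beta/(4\beta+8)})$. The targets differ, but the errors caused by discrete sampling can be compared. With $\rho=\frac12$, Theorem~\ref{thm:lev} gives $\Delta^{\beta/(2\beta+6)}$ for this part of the root mean squared error, for every $\beta>0$.

Several of our tools have precedents. Chi-squared corrections within blocks, with the volatility treated as locally constant, appear in Mykland and Zhang (2009). Jacod and Rosenbaum (2013) correct the bias of block estimators of smooth functionals. Deconvolution with vanishing noise is studied by Delaigle (2008) and by van Es and Gugushvili (2010). Hiding a high-frequency perturbation behind smooth noise is the method of Carroll and Hall (1988) and Fan (1991). Jacod and Reiss (2014) obtain lower bounds by letting jumps imitate volatility, as the drift does here.
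\end{rem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lev}}\label{sec:proof}

We treat the three upper bounds together. In each of them $0\le\gamma\le\frac1{80}$ and $n^{-C}\le h\le n^{-c}$. With $\Lambda=\exp(20/(mh^2))$ we have
\begin{equation}\label{eq:par}
mh\ge8,\qquad \Lambda^2\le Ch^{-40\gamma}\le Ch^{-1/2},\qquad \tau^\rho\le Ch^{\beta+1+p}.
\end{equation}
The first two relations follow directly from (\ref{eq:m}). The third is equivalent to $\tau\le Ch^{1/\kappa-2}$. If $\gamma>0$, it holds because $\tau\le C\Delta/(h^2\log n)$ and $h\ge h_2$. If $\gamma=0$, it holds because $\tau\le2\Delta/h^2$ and $h\ge\Delta^\kappa$. Here we use that in Theorem~\ref{thm:main}(i) the case $\gamma=0$ occurs only when $h_3\ge\Delta^\kappa$. It follows from (\ref{eq:par}) that
\begin{equation}\label{eq:par2}
\tau\le Ch^2,\qquad N\tau\ge T/2,\qquad \frac{\Lambda^2}{Nh^2}\le\frac C{Th^{1+q}}.
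\end{equation}

For a bounded function $H$ write
\[
H^\circ(y)=\E H(y+\eps),\qquad \bar H=\frac1N\sum_{j=1}^NH(\log\tilde R_j).
\]
We need two such functions,
\[
G(y)=\frac1h\,v\Big(\frac{x-y}h\Big),\qquad \Omega(y)=\frac h{h^2+(y-x)^2}.
\]
The average $\bar G$ is the estimator computed from the driftless increments. The average $\bar\Omega$ measures how many blocks fall near $x$, and it serves to control the drift. By Fubini's theorem $G^\circ(y)=h^{-1}w((x-y)/h)$. The kernel $w$ decreases rapidly, has integral one, and its moments of orders $1,\ldots,l$ vanish. Taylor's formula and $\|\Omega^\circ\|_1=\pi$ therefore give
\begin{equation}\label{eq:bias}
\Big|\int G^\circ f-f(x)\Big|\le Ch^\beta,\qquad \int\Omega^\circ f\le\pi M .
\end{equation}
In the next two lemmas, $(H,\eta)$ stands for either $(G,h^{\beta+1})$ or $(\Omega,1)$.

\begin{lem}\label{lem:ind}
For every model in $\cM$,
\[
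\Big|\E\bar H-\int H^\circ f\Big|\le C\Big(\frac{\tau^\rho}{h^{1+p}}+\eta\Big),\qquad
\Var\bar H\le\frac C{Th^{1+q}} .
\]
\end{lem}

\begin{lem}\label{lem:lev}
In the setting of Theorem~\ref{thm:lev}, for every model in $\cM^*$ there is a random variable $\zeta\ge0$ such that
\begin{equation}\label{eq:star}
\Big|\bar H-\int H^\circ f\Big|\le C\Big(\frac{\tau^\rho}{h^{1+p}}+\eta\Big)+\zeta,\qquad
\E\zeta^2\le\frac C{Th^{1+q}} .
\end{equation}
\end{lem}

The third lemma accounts for the drift.

\begin{lem}\label{lem:drift}
For every constant $C_1$ there is a $C$ such that, for every model in $\cM^*$,
\[
\E\big(\min\{M,|f_{nh}(x)-\bar G|\}\big)^2\le C\Lambda^2\Big(\frac\Delta{h^3}+h^{2\beta+2}\Big)+M^2P(\bar\Omega>C_1).
\]
\end{lem}

Lemma~\ref{lem:ind} implies (\ref{eq:star}) with $\zeta=|\bar H-\E\bar H|$, so (\ref{eq:star}) is available in all three cases. Since $h\ge h_1$, we have $\E\zeta^2\le Ch^{2\beta}$. Together with (\ref{eq:par}), (\ref{eq:bias}) and Markov's inequality, this gives
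\[
\E(\bar G-f(x))^2\le Ch^{2\beta},\qquad P(\bar\Omega>C_1)\le Ch^{2\beta}
\]
for a sufficiently large constant $C_1$. Truncation to $[0,M]$ is a contraction that fixes $f(x)$, so
\[
|\hat f_n(x)-f(x)|\le\min\{M,|f_{nh}(x)-\bar G|\}+|\bar G-f(x)| .
\]
If $b=0$ the first term vanishes, and the upper bound in (iii) follows. In the other two cases we use Lemma~\ref{lem:drift}. As $\Lambda^2h^2\le C$, it remains to check that $\Lambda^2\Delta\le Ch^{2\beta+3}$. For $\gamma=0$ this follows from $h\ge h_3$. For $\gamma>0$ we have $1/\kappa\ge2\beta+3+80\gamma$ and $\Delta\le h^{1/\kappa}\log n$, so that
\[
\Lambda^2\Delta\le Ch^{2\beta+3+40\gamma}\log n\le Ch^{2\beta+3}.
\]
This proves all the upper bounds.

The lower bounds rest on three pairs of models.

\begin{lem}\label{lem:pairs}
Let $M\ge M_0$ and $k\in\{1,2,3\}$. There are two models in $\cM$ whose densities satisfy $|f_1(x)-f_0(x)|\ge ch_k^\beta$, while the two laws of $(S_\Delta,\ldots,S_{n\Delta})$ are at total variation distance at most $\frac12$. For $k=1,2$ both models belong to $\cM_0$.
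\end{lem}

We conclude with Le Cam's two-point argument. Let $s=|f_1(x)-f_0(x)|$, and let $P_0,P_1$ be the two laws. For any estimator, the events $\{|\check f_n-f_\theta(x)|\ge s/2\}$, $\theta=0,1$, cover the sample space. Hence their probabilities under $P_0$ and $P_1$, respectively, sum to at least $\frac12$. One of the two mean squared errors is therefore at least $s^2/16$. Taking the maximum over $k$ proves the lower bounds in (ii) and (iii). The last assertion of Theorem~\ref{thm:lev} follows from $\cM\subset\cM^*$. \hfill$\square$

\section{Technical lemmas}\label{sec:tech}

We fix an even, infinitely differentiable function $\chi$ with values in $[0,1]$, equal to one on $[-\frac12,\frac12]$ and to zero outside $[-1,1]$.

\subsection{Analytic properties}

\begin{lem}\label{lem:phi}
Let $h\le1$ and $mh\ge8$.
\begin{enumerate}
\item[(i)] For complex $t$ with $|t|\le2/h$ we have $|1/\phi_m(t)|\le\exp(20/(mh^2))$.
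\item[(ii)] For real $t$ with $|t|\ge1/h$ we have $|\phi_m(t)|\le\exp(-1/(2mh^2))$.
\item[(iii)] We have $\E\eps^2\le10/m$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
Let $\Psi=\Gamma'/\Gamma$. We use the classical relations
\[
|\Psi(a)-\log a|\le\frac1a,\quad \Psi'(z)=\sum_{k\ge0}\frac1{(z+k)^2},\quad
\Big|\frac{\Gamma(a)}{\Gamma(a+it)}\Big|^2=\prod_{k\ge0}\Big(1+\frac{t^2}{(a+k)^2}\Big),
\]
the last for real $t$; see Abramowitz and Stegun (1964), Chapter 6. Note that $a\ge4$ and $2/h\le a/2$.

On the disc $|t|\le a/2$ the function $L=\log\phi_m$ is analytic. By (\ref{eq:phi}) it satisfies $L(0)=0$, $|L'(0)|\le1/a$ and
\[
|L''(t)|\le\sum_{k\ge0}(a/2+k)^{-2}\le4/a .
\]
Thus $|L(t)|\le(|t|+2|t|^2)/a$, which gives (i). Also $\E\eps^2=|L''(0)|+|L'(0)|^2\le5/a$, which is (iii).

The product formula shows that $|\phi_m(t)|$ decreases in $|t|$. Since $\log(1+z)\ge z/2$ on $[0,1]$ and $\sum_k(a+k)^{-2}\ge1/a$, it also gives $|\phi_m(t)|^2\le e^{-t^2/m}$ for $|t|\le a$. Taking $t=1/h$ proves (ii).
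\end{proof}

\begin{lem}\label{lem:v}
Under (\ref{eq:par}) we have, for $k=0,1,2$ and every $A>0$,
\begin{equation}\label{eq:v}
|v^{(k)}(u)|\le C_A\Lambda(1+|u|)^{-A}.
\end{equation}
Let $F$ be $G/\Lambda$ or $G^\circ$ with $\eta=h^{\beta+1}$, or let $F$ be $\Omega$ or $\Omega^\circ$ with $\eta=1$. Then, for $k=0,1,2$,
\begin{equation}\label{eq:type}
\|F^{(k)}\|_\infty\le Ch^{-1-k},\qquad \|F\|_1\le C,\qquad \sup_{|y-x|\ge1/2}|F(y)|\le C\eta .
\end{equation}
The function $g_F(r)=F(\log r)\chi(\log r-x)$, extended by zero to $r\le0$, satisfies
\begin{equation}\label{eq:g}
\|g_F^{(k)}\|_\infty\le Ch^{-1-k},\qquad \sup_{r\ge0}|g_F(r)-F(\log r)|\le C\eta .
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
By Lemma~\ref{lem:phi}(i) and Cauchy's estimate on discs of radius one, the $j$th derivative of $s\mapsto1/\phi_m(s/h)$ is bounded by $j!\,\Lambda$ on $[-1,1]$. Repeated integration by parts in (\ref{eq:est}) now gives (\ref{eq:v}), and hence (\ref{eq:type}) for $G/\Lambda$.

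For $G^\circ$ and $\Omega$, (\ref{eq:type}) follows from the explicit formulas. The first two bounds pass from $\Omega$ to $\Omega^\circ$ by averaging. For $|y-x|\ge\frac12$, Lemma~\ref{lem:phi}(iii) gives
\[
\Omega^\circ(y)\le16h+h^{-1}P(|\eps|>\tfrac14)\le16h+\frac{160}{mh}\le C .
\]
Finally, (\ref{eq:g}) follows from (\ref{eq:type}), because $g_F$ is supported in $[e^{x-1},e^{x+1}]$.
\end{proof}

The next lemma supplies a perturbation of $f$ that the noise almost annihilates.

\begin{lem}\label{lem:d}
Let $h=h_2$ and $m=\lfloor1/(8h^2\log n)\rfloor$. There is a smooth function $d$, supported in $[x-2,x+2]$, such that $\int d=0$, $d(x)\ge ch^\beta$, $\|d^{(k)}\|_\infty\le C_kh^{\beta-k}$ for all $k\ge0$, and
\[
\int|y-x|^p|d(y)|\,dy\le Ch^{\beta+1+p},\qquad \|d*k_m\|_1\le Cn^{-2}.
\]
Apart from the last one, these constants do not depend on $\delta$, and none depends on $M$.
\end{lem}

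\begin{proof}[\bf Proof]
Let $\psi(u)=\int_1^2\chi(2s-3)\sin(su)\,ds$. This function is odd and decreases rapidly together with all its derivatives, and $\psi(1)>0$. Put $\psi_h(y)=\psi(y/h)$ and
\[
d(y)=h^\beta\,\psi_h(y-x+h)\,\chi(y-x+h).
\]
All claims except the last are immediate.

By Lemma~\ref{lem:phi}(ii),
\[
\|\psi_h*k_m\|_\infty\le\sup_{t\ge1/h}|\phi_m(t)|\le n^{-4}.
\]
By Lemma~\ref{lem:phi}(iii), $\int|y|\,|\psi_h*k_m(y)|\,dy\le C$. Splitting the real line at $|y|=n^2$ gives $\|\psi_h*k_m\|_1\le Cn^{-2}$. Moreover $\|(1-\chi)\psi_h\|_1\le C_Ah^A$ for every $A$, and this is $O(n^{-2})$ for $A$ large. The last claim follows by adding these two bounds.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:ind}--\ref{lem:drift}}

We first record the only consequence of mixing that is needed.

\begin{lem}\label{lem:mix}
Let $A_j$ be determined by the values of $\sigma$ on $[(j-1)\tau,j\tau]$, with $|A_j|\le C/h$ and $\E|A_j|\le C$. Then
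\[
\Var\Big(\frac1N\sum_{j=1}^NA_j\Big)\le\frac C{Th^{1+q}} .
\]
\end{lem}

\begin{proof}[\bf Proof]
We always have $|\Cov(A_i,A_j)|\le2\|A_i\|_\infty\E|A_j|\le C/h$. For $|i-j|=k+1\ge2$, Theorem 17.2.1 of Ibragimov and Linnik (1971) gives
\[
|\Cov(A_i,A_j)|\le4\alpha(k\tau)\|A_i\|_\infty\|A_j\|_\infty\le C\alpha(k\tau)/h^2 .
\]
A weighted geometric mean of the two bounds is $C\alpha(k\tau)^qh^{-1-q}$. By monotonicity $\sum_{k\ge1}\alpha(k\tau)^q\le M/\tau$. The variance is therefore at most $C/(N\tau h^{1+q})$, and (\ref{eq:par2}) applies.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:ind}.}
Let $A_j=\E(H(\log\tilde R_j)\,|\,\cF_\sigma)$. The identity (\ref{eq:conv}) gives
\[
A_1=\E(H^\circ(\log U)\,|\,\cF_\sigma).
\]
This expression involves only $H^\circ$, whose bounds do not contain the large factor $\Lambda$. In particular $|A_1|\le C/h$. For $g=g_{H^\circ}$ and all $r,s$, (\ref{eq:g}) yields
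\[
|g(r)-g(s)-g'(s)(r-s)|\le C\min\Big\{\frac{|r-s|}{h^2},\frac{|r-s|^2}{h^3}\Big\}\le C\,\frac{|r-s|^p}{h^{1+p}} .
\]
We apply this with $s=V_0$, once for $r=U$ and once for $r=V_t$. Since $\E D_i=1/m$, and by Jensen's inequality,
\[
\E(U\,|\,\cF_\sigma)=\frac1\tau\int_0^\tau V_t\,dt,\qquad
\E(|U-V_0|^p\,|\,\cF_\sigma)\le\frac1\tau\int_0^\tau|V_t-V_0|^p\,dt .
\]
The linear terms of the two expansions therefore cancel, and we obtain
\[
\Big|A_1-\frac1\tau\int_0^\tau H^\circ(\log V_t)\,dt\Big|\le C\eta+\frac C{h^{1+p}\,\tau}\int_0^\tau|V_t-V_0|^p\,dt .
\]
The same holds for every block. Taking expectations proves the first assertion. It also shows, by (\ref{eq:par}), that $\E|A_j|\le M\|H^\circ\|_1+C\le C$.

Given $\cF_\sigma$, the $\tilde R_j$ are independent. Hence
\[
\Var\bar H\le\Var\Big(\frac1N\sum_{j=1}^NA_j\Big)+\frac{\|H\|_\infty^2}N .
\]
Lemma~\ref{lem:mix} bounds the first term. The second is handled by $\|H\|_\infty\le C\Lambda/h$ and (\ref{eq:par2}). \hfill$\square$

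\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:lev}.}
Now $h^{-2}\le m\le2h^{-2}$ and $\Lambda\le e^{20}$. So (\ref{eq:type}) and (\ref{eq:g}) hold for $F=H$ as well as for $F=H^\circ$. Write $\mathrm E_j$ for conditional expectation given $\cF_{j\tau}$, and put
\[
J_j=\frac1\tau\int_{(j-1)\tau}^{j\tau}|V_t-V_{(j-1)\tau}|\,dt,\qquad \Theta_j=h^{-2}\min\{J_j,h\}.
\]
We shall prove that
\begin{equation}\label{eq:claim}
\big|\mathrm E_{j-1}H(\log\tilde R_j)-H^\circ(\log V_{(j-1)\tau})\big|\le C(\mathrm E_{j-1}\Theta_j+\eta).
\end{equation}

Suppose for the moment that this holds. We have $\Theta_j\le1/h$ and $\E\Theta_j\le M\tau^\rho/h^2\le C$. The first inequality in (\ref{eq:star}) then holds with $\zeta$ equal to a constant times the sum of the absolute values of the averages over $j$ of
\begin{gather*}
H(\log\tilde R_j)-\mathrm E_{j-1}H(\log\tilde R_j),\qquad \Theta_j-\mathrm E_{j-1}\Theta_j,\\
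H^\circ(\log V_{(j-1)\tau})-\int H^\circ f,\qquad \Theta_j-\E\Theta_j .
\end{gather*}
The first two sequences are martingale differences bounded by $C/h$, so their averages have second moment at most $C/(Nh^2)$. Lemma~\ref{lem:mix} applies to the last two. In view of (\ref{eq:par2}), this proves the lemma.

The proof of (\ref{eq:claim}) uses no distributional property of $\sigma$, so we may take $j=1$. We drop the index from $J_1$ and $\Theta_1$.

\medskip
{\em Reduction to $J\le h$.} Replace $\sigma_t$ by $\sigma_0$ after the stopping time at which $\tau^{-1}\int_0^t|V_s-V_0|\,ds$ reaches $h$. This turns $J$ into $\min\{J,h\}$. It changes $\tilde R_1$ only on $\{J\ge h\}$, and there $2\|H\|_\infty\le C\Theta$. We may therefore assume that $J\le h$, so that $\Theta=J/h^2$.

In the rest of this proof let
\[
Z_i=\frac{W_{i\Delta}-W_{(i-1)\Delta}}{\sqrt\Delta},\qquad Q=\frac1m\sum_{i=1}^mZ_i^2,\qquad e_i=\tilde X_i-\sigma_0Z_i .
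\]
The It\^o isometry and the inequality $(\sigma_t-\sigma_0)^2\le|V_t-V_0|$ give
\begin{equation}\label{eq:e}
\frac1m\sum_{i=1}^m\mathrm E_0e_i^2\le\mathrm E_0J .
\end{equation}
Let $g=g_H$, which vanishes to the right of $r_0=e^{x+1}$. Since $Q$ is independent of $\cF_0$, it suffices by (\ref{eq:g}) to show that
\begin{equation}\label{eq:claim2}
|\mathrm E_0\,g(\tilde R_1)-\mathrm E_0\,g(V_0Q)|\le C(h^{-2}\mathrm E_0J+h^{\beta+1}).
\end{equation}

\medskip
{\em The event $V_0>16r_0$.} If $Q\ge\frac14$ and $m^{-1}\sum e_i^2\le r_0$, then both $V_0Q$ and $\tilde R_1$ exceed $r_0$, by the triangle inequality in $\mathbb R^m$. By Chernoff's bound and (\ref{eq:e}), the complementary event has conditional probability at most $e^{-cm}+\mathrm E_0J/r_0$. As $\|g\|_\infty\le C/h$, we obtain (\ref{eq:claim2}).

\medskip
{\em The event $V_0\le16r_0$.} Put $\lambda(y)=y^2\chi(\sqrt h\,y)$ and
\[
\Phi(y_1,\ldots,y_m)=g\Big(\frac1m\sum_{i=1}^m\lambda(y_i)\Big).
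\]
If all $|\sigma_0Z_i|$ and $|e_i|$ are at most $\frac14h^{-1/2}$, then $g(\tilde R_1)=\Phi(\tilde X_1,\ldots,\tilde X_m)$ and $g(V_0Q)=\Phi(\sigma_0Z_1,\ldots,\sigma_0Z_m)$. The complementary event has conditional probability at most $2me^{-c/h}+16hm\,\mathrm E_0J$. After multiplication by $C/h$ this is within the bound (\ref{eq:claim2}). It remains to compare the conditional expectations of the two values of $\Phi$.

Since $|\lambda'|\le Ch^{-1/2}$ and $|\lambda''|\le C$,
\begin{equation}\label{eq:Phi}
\Big|\frac{\partial^2\Phi}{\partial y_i^2}\Big|\le C\Big(\frac1{mh^2}+\frac1{m^2h^4}\Big)\le\frac C{mh^2}.
\end{equation}
We replace one coordinate at a time, as in Lindeberg's method. Let $\mathrm E'$ denote integration over auxiliary independent standard normal variables $Z_1',\ldots,Z_m'$. For $(i-1)\Delta\le t\le i\Delta$ define
\[
u_i(t,y)=\mathrm E'\,\Phi\big(\tilde X_1,\ldots,\tilde X_{i-1},\,y+\sigma_0\sqrt{i-t/\Delta}\,Z_i',\,\sigma_0Z'_{i+1},\ldots,\sigma_0Z_m'\big).
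\]
This random function is $\cF_{(i-1)\Delta}$-measurable and solves $\partial_tu_i=-\frac{V_0}{2\Delta}\partial_y^2u_i$. Apply It\^o's formula along $Y_t=\Delta^{-1/2}\int_{(i-1)\Delta}^t\sigma_s\,dW_s$. The stochastic integral has conditional mean zero, because $\partial_yu_i$ is bounded and $\int_0^\tau V_t\,dt\le\tau(V_0+h)$. Thus
\[
\mathrm E_0\big(u_i(i\Delta,\tilde X_i)-u_i((i-1)\Delta,0)\big)
=\frac1{2\Delta}\,\mathrm E_0\int_{(i-1)\Delta}^{i\Delta}\partial_y^2u_i(t,Y_t)\,(V_t-V_0)\,dt .
\]
Since $u_i(i\Delta,\tilde X_i)=u_{i+1}(i\Delta,0)$, the left-hand sides sum to
\[
\mathrm E_0\Phi(\tilde X_1,\ldots,\tilde X_m)-\mathrm E_0\Phi(\sigma_0Z_1,\ldots,\sigma_0Z_m).
\]
By (\ref{eq:Phi}), the sum of the right-hand sides is at most $Ch^{-2}\mathrm E_0J$ in absolute value. This proves (\ref{eq:claim2}). \hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:drift}.}
Let $B_j=(m^{-1}\int_{(j-1)\tau}^{j\tau}b_t^2\,dt)^{1/2}$, so that $\E B_j^2\le M\Delta$. The triangle and Cauchy--Schwarz inequalities give $|R_j^{1/2}-\tilde R_j^{1/2}|\le B_j$. We claim that, for a small constant $c_0$ depending on $x$,
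\begin{equation}\label{eq:dr}
|G(\log R_j)-G(\log\tilde R_j)|\le C\Lambda\Big(\frac{B_j\,\Omega(\log\tilde R_j)^{1/2}}{h^{3/2}}+\frac{I_{[B_j>c_0h]}}h+h^{\beta+1}\Big).
\end{equation}
This follows from (\ref{eq:type}) if $B_j>c_0h$, and also if both logarithms are at distance at least $\frac12$ from $x$. In the remaining case both square roots are bounded away from zero, so $|\log R_j-\log\tilde R_j|\le CB_j\le h$. For $y$ within distance $h$ of $\log\tilde R_j$, (\ref{eq:v}) with $A=1$ gives $|G'(y)|\le C\Lambda h^{-3/2}\Omega(\log\tilde R_j)^{1/2}$. The mean value theorem then yields (\ref{eq:dr}).

Average (\ref{eq:dr}) over $j$, and call the three resulting terms $K_1,K_2,K_3$. We have
\[
\big(\min\{M,K_1+K_2+K_3\}\big)^2\le3(K_1^2+MK_2+K_3^2).
\]
On $\{\bar\Omega\le C_1\}$ the Cauchy--Schwarz inequality gives $K_1^2\le C\Lambda^2h^{-3}N^{-1}\sum_jB_j^2$, and the expectation of this bound is at most $C\Lambda^2\Delta/h^3$. By Markov's inequality $\E K_2\le C\Lambda\Delta/h^3$. Finally $K_3^2\le C\Lambda^2h^{2\beta+2}$. On $\{\bar\Omega>C_1\}$ we use the trivial bound $M^2$. \hfill$\square$

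\subsection{Proof of Lemma \ref{lem:pairs}}

The constants in this subsection do not depend on $M$. Fix a smooth density $f_0$ that is supported in $[x-3,x+3]$ and equals $\frac15$ on $[x-2,x+2]$. In each of the three constructions $h=h_k$ and $f_1=f_0+d$, where $d$ is supported in $[x-2,x+2]$, $\int d=0$, $d(x)\ge ch^\beta$ and $\|d^{(i)}\|_\infty\le C_ih^{\beta-i}$. For large $n$ we have $|d|\le\frac1{10}$, so $f_1$ is a density. Moreover
\[
|d^{(l)}(y)-d^{(l)}(z)|\le Ch^{\beta-l}\min\{1,|y-z|/h\}\le C|y-z|^{\beta-l}.
\]
Hence $f_0$ and $f_1$ satisfy Condition $f$ when $M_0$ is large.

We specify the process $\xi=\log V$, always independently of $W$. It takes values in $[x-3,x+3]$, so increments of $\xi$ and of $V$ are comparable. A {\em refresh process} with a given rate and density is obtained by attaching i.i.d.\ marks with that density to a Poisson process on $\mathbb R$ with that rate. Its value at time $t$ is the mark of the last point in $(-\infty,t]$.

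Each $\xi_t$ below is a fixed function of the age and the mark of the last point of one or two independent marked Poisson processes. Such a process is strictly stationary. If we resample the marked points in $(-\infty,0]$ independently, we obtain a copy $\hat\xi$ of $\xi$ that is independent of $(\xi_s)_{s\le0}$. Therefore
\begin{equation}\label{eq:couple}
\alpha(t)\le P(\hat\xi_s\ne\xi_s\text{ for some }s\ge t).
\end{equation}

\medskip\noindent{\bf The case $k=1$: long visits near $x$.}
Take $b=0$. Let $\varphi(u)=u\chi(u)$, $I=[x-h,x+h]$ and
\begin{equation}\label{eq:d1}
d(y)=c_1h^\beta\varphi'((y-x)/h),
\end{equation}
with a small constant $c_1\in(0,1]$. Both densities give mass $2h/5$ to $I$, and they agree outside $I$.

For $\theta=0,1$ let $\xi'$ be a refresh process with rate $h^q$ and density $f_\theta$. Let $\xi''$ be an independent refresh process with rate one, whose density is $f_0$ conditioned on the complement of $I$. Put $\xi_t=\xi_t'$ if $\xi_t'\in I$, and $\xi_t=\xi_t''$ otherwise. Then $\xi_0$ has density $f_\theta$. Also $P(\xi_t\ne\xi_0)\le2t$, so $\E|V_t-V_0|^p\le Ct^\rho$ for $t\le1$.

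The event in (\ref{eq:couple}) can occur in only two ways. Either $\xi''$ is not refreshed in $(0,t]$, or $\xi'$ is not refreshed in $(0,t]$ and one of its two versions lies in $I$ at time zero. Hence $\alpha(t)\le e^{-t}+h\exp(-h^qt)$, and $\int_0^\infty\alpha^q\le2/q$. So Condition $\sigma$ holds.

Only the law of the marks of $\xi'$ depends on $\theta$. The expected number of these marks used during $[0,T]$ is $1+h^qT$. The Kullback--Leibler divergence between the laws of the data is therefore at most
\[
(1+h^qT)\int\frac{d^2}{f_0}\le Cc_1^2(1+h^qT)h^{2\beta+1}\le Cc_1^2,
\]
because $Th^{2\beta+1+q}=1$. For small $c_1$, Pinsker's inequality bounds the total variation distance by $\frac12$.

\medskip\noindent{\bf The case $k=2$: short excursions.}
Take $b=0$, let $m$ and $d$ be as in Lemma~\ref{lem:d}, and write $d=d^+-d^-$ for the decomposition into positive and negative parts. Put
\[
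\mu=\int d^+=\int d^-,\qquad \nu_0=d^-/\mu,\qquad \nu_1=d^+/\mu,\qquad \tau'=(m-1)\Delta .
\]
By the definition of $h_2$, the duration $\tau'$ is of the exact order $h^{1/\kappa-2}$. In particular $\tau'\le1$ and
\begin{equation}\label{eq:tau}
h^{\beta+1+p}\le C(\tau')^\rho .
\end{equation}

Start from a refresh process $\xi'$ with rate one and density $f_0$. Cut each interval between consecutive Poisson points, beginning at its left end, into cells of length $\tau'$. The last cell may be shorter. Given $\xi'$, select the cells independently, a cell on which $\xi'=y$ being selected with probability $5d^-(y)$. On each selected cell let $\xi$ be constant, equal to an independent draw from $\nu_\theta$. Elsewhere let $\xi=\xi'$.

Given the Poisson points, each cell is selected with probability $\int5d^-f_0=\mu$, and $\xi_0$ has density
\[
f_0-d^-+\mu\nu_\theta=f_\theta .
\]
The selections and draws can be included in the mark of the preceding Poisson point. So $\xi$ is stationary, and (\ref{eq:couple}) gives $\alpha(t)\le e^{-t}$.

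The endpoints of the cells have intensity $\sum_{i\ge0}e^{-i\tau'}\le2/\tau'$. We have $\xi_t=\xi_0$ unless $(0,t]$ contains an endpoint. This event depends only on the Poisson points, and its probability is at most $\min\{1,2t/\tau'\}\le2(t/\tau')^\rho$. Given the Poisson points, the expectation of $|\xi_s-\xi'_s|^p$ at any time $s$ equals
\[
\iint|y-z|^p\,d^-(y)\,\nu_\theta(z)\,dy\,dz\le C\int|y-x|^p|d(y)|\,dy\le Ch^{\beta+1+p}.
\]
Comparing $\xi$ with $\xi'$ at times $0$ and $t$, and using (\ref{eq:tau}), we find for $t\le1$
\[
\E|V_t-V_0|^p\le Ct+C(t/\tau')^\rho h^{\beta+1+p}\le Ct^\rho .
\]
Thus Condition $\sigma$ holds in both models.

To bound the total variation distance we reveal more than the data. First we reveal the Poisson points, the process $\xi'$ and the set of selected cells. Their joint law does not depend on $\theta$, and we condition on them. Next we reveal the increments of $S$ over all pieces into which the sampling times and the cell endpoints cut $[0,T]$. These increments determine the data, and those from different cells are conditionally independent.

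A cell contains at most $m$ pieces. After division by the square roots of their lengths, the corresponding increments are distributed as a subvector of $e^{Y/2}(Z_1,\ldots,Z_m)$. Here $Y$ is the value of $\xi$ on the cell, and the $Z_i$ are independent standard normal variables, independent of $Y$. For an unselected cell this law does not depend on $\theta$. For a selected cell the full vector has a uniform direction, independent of its length, and the logarithm of its mean square has density $\nu_\theta*k_m$. The total variation distance between its two laws is therefore
\[
\tfrac12\|(\nu_1-\nu_0)*k_m\|_1=\frac{\|d*k_m\|_1}{2\mu}.
\]
Total variation is subadditive over products, and the expected number of selected cells that meet $[0,T]$ is at most $\mu(1+2T/\tau')\le3\mu n$. By Lemma~\ref{lem:d}, the distance between the laws of the data is at most $\frac32n\|d*k_m\|_1\le C/n$.

\medskip\noindent{\bf The case $k=3$: a drift that imitates volatility.}
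Let $d$ and $I$ be as in the case $k=1$, now with $h=h_3$ and $c_1=1$ in (\ref{eq:d1}). Let $F_\theta$ be the distribution function of $f_\theta$. Take a refresh process $\xi^0$ with rate one and density $f_0$. Put $\xi^1_t=F_1^{-1}(F_0(\xi_t^0))$ if $\xi_t^0\in I$, and $\xi_t^1=\xi_t^0$ otherwise. Then $\xi^1$ is a refresh process with rate one and density $f_1$. Both $V^\theta=\exp(\xi^\theta)$ satisfy Condition $\sigma$. Since $|F_1-F_0|\le Ch^{\beta+1}$ and $f_1\ge\frac1{10}$ on $I$, we have
\begin{equation}\label{eq:close}
|\xi_t^1-\xi^0_t|\le Ch^{\beta+1},\qquad \E(\xi_t^1-\xi^0_t)^2\le Ch^{2\beta+3}=C\Delta .
\end{equation}

The first model has squared volatility $V^0$ and no drift. The second has squared volatility $V^1$ and the following drift. On a sampling interval $(s,s+\Delta]$ put $a_\theta=\int_s^{s+\Delta}V_t^\theta\,dt$. By (\ref{eq:close}) the ratio $a_0/a_1$ is uniformly close to one. Let $z$ be the root near zero of
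\[
1+z+z^2/3=a_0/a_1 .
\]
Then $|z|\le C\Delta^{-1}\int_s^{s+\Delta}|\xi^1_t-\xi_t^0|\,dt$, and so $\E z^2\le C\Delta$. For $t\in(s,s+\Delta]$ define
\[
Y_t=\int_s^t(V_u^1)^{1/2}\,dW_u,\qquad b_t=\frac{z\,V^1_t\,Y_t}{a_1}.
\]
We let $\cF_t$ be generated by $(W_u)_{u\le t}$ and the entire path of $\xi^0$. By independence $W$ is a Brownian motion for this filtration, and $b$ is progressively measurable. Conditioning on $\xi^0$ gives $\E b_t^2\le C\Delta^{-1}\E z^2\le C$, which is Condition $b$.

By integration by parts, the increment of $S$ over $(s,s+\Delta]$ in the second model is
\[
\int_s^{s+\Delta}\Big(1+\frac z{a_1}\int_t^{s+\Delta}V_u^1\,du\Big)dY_t .
\]
Given $\xi^0$, these increments are independent centred normal variables, with variances
\[
a_1\int_0^1(1+zu)^2\,du=a_0 .
\]
The same is true in the first model. The two laws of the data therefore coincide. \hfill$\square$

\section*{References}

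\small
\begin{verse}

Abramowitz, M.\ and Stegun, I.\ (1964), {\em Handbook of Mathematical Functions}, Dover, New York.

Brenner Miguel, S.\ (2022), Volatility density estimation by multiplicative deconvolution, arXiv:2210.00054.

Carroll, R.J.\ and Hall, P.\ (1988), Optimal rates of convergence for deconvolving a density, {\em J.\ Amer.\ Statist.\ Assoc.} {\bf 83}, 1184--1186.

Christensen, K., Thyrsgaard, M.\ and Veliyev, B.\ (2019), The realized empirical distribution function of stochastic variance with application to goodness-of-fit testing, {\em J.\ Econometrics} {\bf 212}, 556--583; arXiv:2601.20469.

Comte, F.\ and Genon-Catalot, V.\ (2006), Penalized projection estimator for volatility density, {\em Scand.\ J.\ Statist.} {\bf 33}, 875--893.

Comte, F., Genon-Catalot, V.\ and Rozenholc, Y.\ (2010), Nonparametric estimation for a stochastic volatility model, {\em Finance Stoch.} {\bf 14}, 49--80.

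Delaigle, A.\ (2008), An alternative view of the deconvolution problem, {\em Statist.\ Sinica} {\bf 18}, 1025--1045.

van Es, B.\ and Gugushvili, S.\ (2010), Asymptotic normality of the deconvolution kernel density estimator under the vanishing error variance, {\em J.\ Korean Statist.\ Soc.} {\bf 39}, 103--115; arXiv:0807.3540.

van Es, B.\ and Spreij, P.\ (2011), Estimation of a multivariate stochastic volatility density by kernel deconvolution, {\em J.\ Multivariate Anal.} {\bf 102}, 683--697.

van Es, B., Spreij, P.\ and van Zanten, H.\ (2003), Nonparametric volatility density estimation, {\em Bernoulli} {\bf 9}, 451--465; arXiv:math/0107135.

van Es, B., Spreij, P.\ and van Zanten, H.\ (2011), Nonparametric methods for volatility density estimation, in {\em Advanced Mathematical Methods for Finance}, Springer, Chapter 11; arXiv:0910.5185.

Fan, J.\ (1991), On the optimal rates of convergence for nonparametric deconvolution problems, {\em Ann.\ Statist.} {\bf 19}, 1257--1272.

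Ibragimov, I.A.\ and Linnik, Yu.V.\ (1971), {\em Independent and Stationary Sequences of Random Variables}, Wolters-Noordhoff, Groningen.

Jacod, J.\ and Reiss, M.\ (2014), A remark on the rates of convergence for integrated volatility estimation in the presence of jumps, {\em Ann.\ Statist.} {\bf 42}, 1131--1144.

Jacod, J.\ and Rosenbaum, M.\ (2013), Quarticity and other functionals of volatility: efficient estimation, {\em Ann.\ Statist.} {\bf 41}, 1462--1484.

Li, J., Todorov, V.\ and Tauchen, G.\ (2013), Volatility occupation times, {\em Ann.\ Statist.} {\bf 41}, 1865--1891.

Mykland, P.A.\ and Zhang, L.\ (2009), Inference for continuous semimartingales observed at high frequency, {\em Econometrica} {\bf 77}, 1403--1445.

Todorov, V.\ and Tauchen, G.\ (2012), Inverse realized Laplace transforms for nonparametric volatility density estimation in jump-diffusions, {\em J.\ Amer.\ Statist.\ Assoc.} {\bf 107}, 622--635.

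\end{verse}

\end{document}
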